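\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\co}{\mathcal O}
\newcommand{\go}{\mathfrak o}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gd}{\mathfrak d}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\rh}{\mathrm H}
\newcommand{\Nm}{\mathrm N}
\newcommand{\ks}{k^{\rm s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varpi}
\DeclareMathOperator{\GL}{GL}
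\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pfaff}{Pfaff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mass}{Mass}

\begin{document}

\title[Orbits of pairs of quaternion Hermitian forms]
{On rational and integral orbits of pairs of quaternion Hermitian forms
of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parameterize the non-degenerate rational orbits of pairs of quaternion
Hermitian forms of any rank over any field. Ranks $2$ and $3$ are
Taniguchi's inner forms of the $D_5$ and $E_7$ types. Over a number field
we determine the exact mass of the integral orbits inside each rational
orbit. For a primitive Pfaffian $f$, it is given by the value at $2$ of the
zeta function of the ring defined by $f$, with explicit modified factors
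where the quaternion algebra ramifies. Imprimitive Pfaffians and dyadic
primes are included.
\end{abstract}

\maketitle

\section{Introduction}

Continuing the work of Wright, Yukie and Kable \cite{WY,KY}, Taniguchi
\cite{T} classified the non-degenerate rational orbits of pairs of
quaternion Hermitian forms of rank $2$ and $3$. Our purpose is to extend his
theorem to every rank, and to refine it over number fields by an exact
weighted count of the integral orbits in each rational orbit.

Let $\B$ be a quaternion algebra over a field $k$, with canonical involution
$*$ and reduced norm $\cN$. For a matrix $x=(x_{ij})$ over $\B$ put
$x^\iota=(x_{ji}^*)$. Let $\rh_n(\B)$ be the space of $n\times n$ matrices
with $x^\iota=x$ and $x_{ii}\in k$. For $n\ge2$ we consider
\[
G=\GL_n(\B)\times\GL_2,\qquad V=\rh_n(\B)\otimes k^2 .
\]
We write $x\in V$ as a pencil $x(v)=x_1v_1+x_2v_2$, so that the action is
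$(gx)(v)=g_1x(vg_2)g_1^\iota$. The Pfaffian $F_x(v)=\pfaff x(v)$ is a binary
form of degree $n$. Let $V^{\rm ss}$ be the set where its discriminant is
non-zero, and $Z_x\subset\PP^1$ its scheme of zeros. Then $x\mapsto Z_x$
defines a map
\[
\Psi\colon G(k)\backslash V^{\rm ss}(k)\longrightarrow\cP_n
\]
to the set of $\GL_2(k)$-classes of \'etale subschemes $Z\subset\PP^1_k$ of
degree $n$. For such a $Z$, let $L$ be its coordinate ring and
$\Sigma_Z\subset\GL_2(k)$ its stabilizer. Let $\Xi_Z$ be the set of linear
forms $\xi\in Lv_1+Lv_2$ that define the tautological $L$-point of $\PP^1$.
It is a torsor under $L^\times$, on which $\Sigma_Z$ acts.

\begin{thm}\label{thm:rational}
For any field $k$ and any $n\ge2$, the map $\Psi$ is surjective and the
following hold.
\begin{enumerate}[{\rm (1)}]
\item The fiber of $Z$ is the set of $\Sigma_Z$-orbits in
$\Xi_Z/\cN(\B_L^\times)$. It is a point if $n=2$, and it is
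$(k^\times\cN(\B_L^\times))\backslash L^\times/\Sigma_Z$ if $n$ is odd.
\item If $Z_x=Z$, the stabilizer $H_x$ of $x$ in $\GL_n(\B)$ is
$\SL_1(\B_L)$. The group $G_x^\circ$ is $\B_L^\times$ if $n=2$, and
$\{(t,b)\in\mathbb G_m\times\B_L^\times\mid t\cN(b)=1\}$ if $n\ge3$.
\item Let $f$ be a form defining $Z$, and $d$ the discriminant of a basis of
$L$. The $\SL_n(\B)$-orbits with $F_x=f$ correspond to the classes of
$\xi\in\Xi_Z$ modulo $\cN(\B_L^\times)$ such that
$d\,\Nm_{L/k}(\xi)\in\cN(\B^\times)f$.
\end{enumerate}
\end{thm}

For $n=2,3$, the set $\cP_n$ is that of separable algebras of degree $n$,
and $\Sigma_Z$ surjects onto $\mathrm{Aut}_k(L)$. We thus recover
\cite[Theorem 1.1]{T}.

Now let $k$ be a number field with ring of integers $\go$ and discriminant
$d_k$. Let $\Lambda\subset\B$ be a maximal order, $\Gamma=\SL_n(\Lambda)$,
and $\gd$ the product of the finite primes ramified in $\B$. For
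$x\in V^{\rm ss}(k)$ put
\[
\Mass(x)=\sum_y\vol\bigl(\Gamma_y\backslash H_y(k\otimes_\Q\R)\bigr),
\]
where $y$ runs over the $\Gamma$-orbits in
$\SL_n(\B)x\cap\rh_n(\Lambda)^2$. The measure is fixed in
Section \ref{sec:review}. The following is our main result.

\begin{thm}\label{thm:mass}
Let $n\ge2$ and $x\in V^{\rm ss}(k)$, and suppose that $f=F_x$ has
coefficients in $\go$. Then $\SL_n(\B)x$ contains an integral point, and
\[
\Mass(x)=\bigl|d_k^{\,n}\,\Nm_{k/\Q}(\Disc f)\bigr|^{3/2}\,
\Nm(\gd)^n\prod_{\gp}E_\gp(f),
\]
with $E_\gp(f)$ as in Definition \ref{defn:E}. If $f$ is primitive at $\gp$
and $R$ is the coordinate ring of $\{f=0\}\subset\PP^1_{\go_\gp}$, then
\begin{equation}\label{eq:primitive}
E_\gp(f)=
\begin{cases}
\displaystyle\sum_I[R:I]^{-2}&\text{if }\gp\nmid\gd,\\[3mm]
\displaystyle\sum_{\gp I_1\subset I_0\subset I_1}
\frac{(-1)^{\dim_{\go/\gp}(I_1/I_0)}}{[R:I_0][R:I_1]}&\text{if }\gp\mid\gd,
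\end{cases}
\end{equation}
where $I,I_0,I_1$ run over the ideals of finite index in $R$.
\end{thm}

The ring $R$ may be arbitrarily far from maximal. For imprimitive $f$,
ideals are replaced by integral determinantal representations. Two special
cases read as follows.

\begin{cor}\label{cor:Q}
Let $k=\Q$, and let $f$ be an integral binary form of degree $n\ge2$ with
$n$ distinct real zeros. Let $y$ run over all $\Gamma$-orbits in
$\rh_n(\Lambda)^2$ with $F_y=f$.
\begin{enumerate}[{\rm (1)}]
\item If $\B$ is definite, then
\[
\sum_y\frac1{\#\Gamma_y}
=\frac{2^{n-1}\Nm(\gd)^n}{(2\pi)^{2n}}\,|\Disc f|^{3/2}\prod_pE_p(f).
\]
\item Let $\Lambda=\mathrm M_2(\Z)$, so that we have the
$\SL_{2n}(\Z)$-orbits of pairs of alternating matrices. Let $f$ be primitive
and irreducible, and let $\zeta_f(s)=\sum_I[R_f:I]^{-s}$ be the zeta function
of the coordinate ring $R_f$ of $\{f=0\}\subset\PP^1_\Z$. Then the Euler
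characteristics of the stabilizers satisfy
\[
\sum_y\chi(\Gamma_y)=\zeta_f(-1).
\]
\end{enumerate}
\end{cor}

We compare these results with earlier work. For $n=2,3$, integral orbits
were parameterized by modules over quadratic and cubic rings, by Bhargava
\cite{Bh} in the split case and by Pollack \cite{Po} for quaternion orders.
Wood \cite{Wo} treated pairs of square and of symmetric matrices of any size,
and Kato and Yukie \cite{KaY} the rational orbits in the octonion case. These
results are correspondences rather than mass formulas. For $n=2$, our masses
fall under Siegel's theorem on quadratic forms, and Corollary \ref{cor:Q}~(2)
is known from the volumes of Humbert surfaces \cite[Chapter IX]{vdG}. In the
cubic case, masses of this kind are related to zeta values through
Siegel--Weil formulas for $G_2$ \cite{Ga,GGS}. For $n\ge4$ the space is no
longer prehomogeneous, and we know of no earlier formula. Yun \cite{Yu}
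expressed orbital integrals on $\GL_n$ through the behavior at $s=1$ of zeta
functions of orders; see \cite{CC} for unitary groups.
Theorem \ref{thm:mass} gives an interpretation of the value at $s=2$.

Theorem \ref{thm:rational} is proved by the classical method of trace forms,
used for quadratic pencils in \cite{Wa,BGW}. Most of our work goes into
Theorem \ref{thm:identity}, a local identity between two counts of lattices,
from which Theorem \ref{thm:mass} follows. The idea of adjoining a vector is
taken from \cite{Yu}, where it is attributed to Jacquet. The combination of
induction on the rank with the Fourier transform is that of
Beuzart-Plessis's proof \cite{BP} of the Jacquet--Rallis fundamental lemma.
For a division algebra that argument yields invariance only under a compact
group, which is not enough. We complete it by a symmetry of pencils
(Lemma \ref{lem:basic}) and a cancellation (Lemma \ref{lem:cancel}).

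Section \ref{sec:review} collects known facts. Rational orbits are treated
in Section \ref{sec:rational}, the local identity in
Section \ref{sec:local}, and integral orbits in Section \ref{sec:global}.

\bigskip\noindent
{\bf Notation.}
We put $\B_L=\B\otimes L$ and regard $\B_L^\times$ and $\SL_1(\B_L)$ as
algebraic groups over the ground field. The reduced trace is $\cT$. A matrix
$x\in\rh_n(\B)$ is identified with the form $z^\iota xz'$ on the right module
$\B^n$. Linear forms on $L$ are extended to $\B$-linear maps $\B_L\to\B$. A
binary form $f$ of known degree is identified with $f(t,1)$. Over a local
field, $|\gamma|$ for $\gamma\in L$ is the normalized absolute value of the
norm of $\gamma$.

\section{Review of quaternion algebras}\label{sec:review}

If $\B$ is split, Hermitian forms of rank $n$ are the same as alternating
forms of rank $2n$, and $\pfaff$ is the usual Pfaffian, normalized by
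$\pfaff(1_n)=1$. In general $\pfaff(x)^2=\cN(x)$ and
$\pfaff(gxg^\iota)=\cN(g)\pfaff(x)$. Moreover $\pfaff(x)x^{-1}$ is a
polynomial in $x$, and $\cN(\GL_n(\B))=\cN(\B^\times)$.

Let the ground field be $p$-adic and $\Lambda$ a maximal order. Then $\cN$ is
surjective on $\B^\times$, maps $\Lambda^\times$ onto the units, and every
$\Lambda$-lattice in $\B^n$ is free. The polynomials $\pfaff(x)$ and
$\pfaff(x)x^{-1}$ have integral coefficients with respect to
$\rh_n(\Lambda)$. This is classical in the split case. The division case
follows, because over the unramified quadratic extension $\Lambda$ becomes an
intersection of two maximal orders.

Let $\psi$ be a non-trivial additive character, and $\hat\varphi$ the Fourier
transform of a Schwartz function on $\B$ with respect to $\psi(\cT(z^*z'))$
and the self-dual measure. Weil's formula (\cite{We}, \cite[\S1]{JL}) states
that for $s\ne0$
\begin{equation}\label{eq:weil}
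|s|^{-2}\int_\B\varphi(z)\psi(-\cN(z)/s)\,dz
=\pm\int_\B\hat\varphi(z)\psi(s\cN(z))\,dz,
\end{equation}
with the minus sign exactly when $\B$ is a division algebra.

For an \'etale algebra $L$ over any local field, Haar measures $dz$ on $\B_L$
and $d\gamma$ on $L$ determine a Haar measure $dh$ on $\SL_1(\B_L)$ by
\begin{equation}\label{eq:measure}
dz=|\gamma|\,dh\,d\gamma,\qquad\gamma=\cN(z).
\end{equation}
At infinite places we take $d\gamma$ and $dz$ self-dual for
$\exp(2\pi i\Tr_{L/\R}(\cdot))$ and its composite with $\cT$. Then the norm
one Hamilton quaternions have volume $4\pi^2$, and $\SL_2(\Z)$ has covolume
$\pi^2/6$.

Over a number field we use three facts (see \cite{PR,Vi}). The group
$\SL_1(\B)$ has Tamagawa number $1$. For $n\ge2$, the group $\SL_n(\B)$ is
dense in its finite adelic points. The group $\cN(\B^\times)$ consists of the
non-zero elements that are positive at the ramified real places.

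\section{Rational orbits}\label{sec:rational}

For $\xi\in\Xi_Z$ we define a pencil on $\B_L$ by
\[
x_\xi(v)(z,z')=\Tr_{L/k}\bigl(\xi(v)z^*z'\bigr).
\]
In a basis of $L$ of discriminant $d$ its matrix has entries in $k[v]$, so
its Pfaffian is its determinant $d\,\Nm_{L/k}(\xi(v))$. Hence its scheme of
zeros is $Z$.

\begin{prop}\label{prop:trace}
Every $x\in V^{\rm ss}(k)$ with $Z_x=Z$ is isometric to some $x_\xi$. Over
any $k$-algebra, the isometries from $x_{\xi'}$ to $x_\xi$ are the left
multiplications by the points $b$ of $\B_L^\times$ with $\xi'=\cN(b)\xi$.
\end{prop}
\begin{proof}
Over a separable closure $\ks$ we regard $x$ as an alternating pencil of size
$2n$, and we may assume $x_1$ invertible. For $p\in Z(\ks)$ the radical of
$x(p)$ is non-zero and of even dimension. These radicals are eigenspaces of
the self-adjoint operator $x_1^{-1}x_2$ for $n$ distinct eigenvalues. So they
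have dimension $2$ and are mutually orthogonal. In Hermitian terms,
$\B^n\otimes\ks$ is the orthogonal sum of the radicals $W_p$, each free of
rank one.

Let $c\in L$ act on $W_p$ by $c(p)$. This action is Galois equivariant. It
makes $\B^n$ a $\B_L$-module, which is free of rank one by dimension. Let $e$
be a generator. The linear form $c\mapsto x_r(e,ec)$ is scalar valued, as we
see over $\ks$, so it equals $\Tr_{L/k}(\xi_rc)$ for some $\xi_r\in L$. Then
$\xi=\xi_1v_1+\xi_2v_2$ lies in $\Xi_Z$ and $x\cong x_\xi$.

An isometry preserves each $W_p$. Hence it is $\B_L$-linear, that is, a left
multiplication. Finally $x_\xi(bz,bz')=x_{\cN(b)\xi}(z,z')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
The surjectivity, the description of $H_x$ and (3) follow at once from the
proposition and the formula for $F_{x_\xi}$.

For $g\in\Sigma_Z$ there is a unique automorphism $\sigma_g$ of $L$ such that
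$g\xi:=\sigma_g(\xi(vg))$ lies in $\Xi_Z$, and $x_\xi(vg)\cong x_{g\xi}(v)$.
This gives the first assertion of (1). If $n=2$, the coefficients of any
$\xi$ form a basis of $L$, so $\Sigma_Z$ is transitive on $\Xi_Z$. Let $n$ be
odd. Take a form $f$ defining $Z$ and coordinates $p\in L^2$ of the
tautological point. The differential $\xi_0$ of $f$ at $p$ lies in $\Xi_Z$.
If $f(vg)=cf(v)$ and $\sigma_g(pg^{-1})=up$, then
$g(\delta\xi_0)=cu^{n-1}\sigma_g(\delta)\xi_0$ for $\delta\in L^\times$. Here
$u^{n-1}$ is a square, hence a reduced norm, and the scalar matrices act
through $k^\times$. This proves (1).

The subgroup of $G_x$ acting trivially on $Z$ is open. It consists of the
$(b,g_2)$ with $\xi(vg_2)=t\xi(v)$ and $t\cN(b)=1$. Here $t$ determines
$g_2$, and it is an arbitrary point of $L^\times$ if $n=2$ and an arbitrary
scalar if $n\ge3$. This subgroup is an extension of a torus by $H_x$, so it
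is $G_x^\circ$.
\end{proof}

\section{Counting lattices over a local field}\label{sec:local}

In this section $K$ is a $p$-adic field with integers $\co$, uniformizer
$\vp$ and residue field $\F_q$. Let $\Lambda$ be a maximal order of a
quaternion algebra $\B$ over $K$. Put $\ve=0$ if $\B$ is split and $\ve=1$
otherwise. The different of $\Lambda$ has a generator $\Pi$ with
$\cN(\Pi)=\vp^\ve$. Let $P_d$ be the module of binary forms of degree $d$
over $\co$.

\subsection{A general construction}
A \emph{pair of degree $n$} consists of binary forms $f\neq0$ and $g$ over
$K$, of degrees $n$ and $n-1$, with no common zero. For $n=0$ we agree that
$g=0$ and $\Res(f,g)=1$.

A \emph{Hermitian realization} of $(f,g)$ is a Hermitian pencil $x$ on
$W\cong\B^n$ with a $\B$-linear form $w$ on $W$ such that
$w\,x(v)^{-1}w^\iota=g/f$. A \emph{linear realization} is a pencil of linear
maps $A(v)=A_1v_1+A_2v_2\colon X\to Y$ of $n$-dimensional $K$-spaces, with
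$y\in Y$ and $\lambda\in X^*$, such that $\lambda A(v)^{-1}y=g/f$.

Suppose $(f,g)=(c\phi,c\gamma)$ with $\phi(t)$ monic of degree $n$. Let
$L=K[t]/(\phi)$, let $\theta$ be the class of $t$, and let $\tau\colon L\to K$
be the coefficient of $\theta^{n-1}$. We regard $\gamma$ as an element of
$L^\times$. Then $\tau(\gamma/(t-\theta))=\gamma(t)/\phi(t)$. Choose
$e\in\B_L$ with $\cN(e)=\gamma$, and put $\langle z,z'\rangle=\tau(z^*z')$.
We obtain the realizations
\begin{equation}\label{eq:standard}
\begin{aligned}
&W=\B_L,&&x(v)=\langle\,\cdot\,,(v_1-\theta v_2)\,\cdot\,\rangle,
&&w=\langle e,\cdot\,\rangle,\\
&X=Y=L,&&A(v)=v_1-\theta v_2,&&y=1,\quad\lambda=\tau(\gamma\,\cdot\,).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:real}
Both realizations exist and are unique up to isomorphism. The forms $F_x$ and
$\det A$ lie in $K^\times f$, and $(A,y)$ depends only on $f$.
\end{lem}
\begin{proof}
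After a change of variables $f(1,0)\ne0$, so \eqref{eq:standard} applies. In
any realization $F_xg/f$ and $(\det A)g/f$ are polynomials, so $F_x$ and
$\det A$ are proportional to $f$. Thus $x_1$ and $A_1$ are invertible, and we
may write $x_2=-x_1\theta$ and $w=x_1(e,\cdot)$, respectively $A_1=1$ and
$A_2=-\theta$. Expanding $g/f$ shows that $x_1(e,\theta^re)$ and
$\lambda\theta^ry$ have the same value $c_r$ as in \eqref{eq:standard}. The
matrix $(c_{r+s})_{0\le r,s<n}$ is invertible since $\gamma\in L^\times$. So
the vectors $\theta^re$, respectively $\theta^ry$, with $r<n$ form a basis, in
which all the data are determined by the $c_r$.
\end{proof}

\begin{defn}
Let $Q(f,g)$ be $|\Res(f,g)|$ times the number of $\Lambda$-lattices
$M\subset W$ such that $x_1,x_2,w$ are $\Lambda$-valued on $M$ and the
Pfaffian of $x$ in a basis of $M$ lies in $\co^\times f$.
\end{defn}

Put $\kappa_0=1$ and $\kappa_i=0$ for $i<0$. For $i>0$ put
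$\kappa_i=\ve\prod_{r=1}^i(1-q^{-2r})^{-1}$.

\begin{defn}
A \emph{model} of a linear realization is a pair of $\co$-lattices
$M\subset X$, $N\subset Y$ with
\[
A_1M+A_2M\subset N,\qquad y\in N,\qquad\lambda(M)\subset\co.
\]
Its \emph{defect} is the integer $i$ such that
$\det A\in\vp^{-i}\co^\times f$ in bases of $M$ and $N$. If $i\ge0$, then $M$
contains the lattice spanned by the $n$ coefficients of $f(v)A(v)^{-1}y$, and
we denote the index by $\nu(M)$.

A \emph{chain} consists of models $(M_0,N_0)$ and $(M_1,N_1)$, of defects
$i\ge0$ and $j\ge0$, such that
\begin{equation}\label{eq:chain}
\vp^\ve M_0\subset M_1\subset M_0,\qquad\vp^\ve N_0\subset N_1\subset N_0.
\end{equation}
If $[M_0:M_1]=q^a$ and $[N_0:N_1]=q^b$, its \emph{weight} is
\[
\omega=(-1)^aq^{\binom a2-\binom b2}\kappa_i\kappa_j .
\]
\end{defn}

For $\ve=0$, a chain of non-zero weight is just a model of defect $0$, and
$\omega=1$. For primitive $f$ we have $i=j=0$, $a=b$ and $\omega=(-1)^a$.

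\subsection{The local identity: Statements}

\begin{thm}\label{thm:identity}
For every pair $(f,g)$ of degree $n$,
\[
\sum_{r\ge0}\kappa_r^2\,Q(\vp^{-r}f,\vp^{-r}g)
=\sum_{\text{\rm chains}}\frac{\omega\,q^{nj}}{\nu(M_1)}.
\]
\end{thm}

\begin{defn}\label{defn:E}
Let $f$ have degree $n$ and non-zero discriminant. Put $E(f)=0$ if
$f\notin P_n$. Otherwise define $E(f)$ by the finite recursion
\[
\sum_{r\ge0}\kappa_r^2q^{-nr}E(\vp^{-r}f)
=\sum_{\text{chains}}\frac{\omega\,q^{nj}}{\nu(M_0)\nu(M_1)},
\]
where the chains are formed with the $(A,y)$ of $f$ and with $\lambda=0$. The
left side is simply $E(f)$ unless $\ve=1$ and $f$ is imprimitive. For
$K=k_\gp$ we write $E_\gp(f)$.
\end{defn}

\begin{prop}\label{prop:E}
Let $\Disc f\ne0$. The series above converges absolutely, and
$\int Q(f,g)\,dg=E(f)$, where $\vol(P_{n-1})=1$. If $f$ is primitive, then
\eqref{eq:primitive} holds, and $Q(f,g)=1$ for some $g$.
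\end{prop}

\subsection{The local identity: Proofs}
Let $D(f,g)$ be the left side minus the right side in
Theorem \ref{thm:identity}.

\begin{lem}\label{lem:basic}
The sums defining $D$ are finite. The function $D$ is locally constant and
vanishes unless $f$ and $g$ are integral. It is invariant under
$\GL_2(\co)$, under multiplication of $(f,g)$ by a unit, and under
\[
(f,g)\longmapsto(f+\ell g,g)\qquad(\ell\in P_1,\ f+\ell g\ne0).
\]
\end{lem}
\begin{proof}
The first two invariances are clear. For the third, replace $x$ by
$x+\ell w^\iota w$ and $A$ by $A+\ell y\lambda$. This multiplies the Pfaffian
and the determinant by $1+\ell g/f$, and divides $x^{-1}w^\iota$ and
$A^{-1}y$ by it. So we get realizations of $(f+\ell g,g)$ with the same
lattices, defects and indices $\nu$. The integrality follows from
$g=w(fx^{-1})w^\iota=\lambda(fA^{-1})y$.

Assume $f(1,0)\ne0$. A Hermitian lattice that occurs contains the
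coefficients of $fx^{-1}w^\iota$, which span $W$, and it lies in its dual for
$x_1$. In a model of defect $\ge0$, the lattice $M$ contains the coefficients
of $fA^{-1}y$, those of $f\lambda A^{-1}$ are integral on $N$, and
$A_1M\subset N$. Thus all lattices lie between two fixed ones. In the bases
of Lemma \ref{lem:real} the data vary continuously with $(f,g)$. Hence these
bounds, and the conditions on each lattice, are locally constant.
\end{proof}

\begin{lem}\label{lem:large}
It suffices to prove Theorem \ref{thm:identity} when $q\ge n$.
\end{lem}
\begin{proof}
Fix $(f,g)$. For odd $d$, let $D_d$ be the value of $D$ over the unramified
extension of degree $d$. The order $\Lambda$ stays maximal, and $\ve$ and the
bounds just found do not change. Fix the colength of each lattice in the
upper bound; there are finitely many choices. The summand is then a fixed
rational function of $q^d$.

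Describe each lattice by a basis modulo $\vp^s$, with $s$ large and
independent of $d$. The number of such bases of one lattice is a Laurent
polynomial in $q^d$ depending only on the colength. Our conditions on the
bases are polynomial congruences and incongruences. By Greenberg's
construction \cite{Gr}, their solutions are the $\F_{q^d}$-points of a
constructible set over $\F_q$. The zeta function of this set is rational
\cite{Dw}. Therefore, after multiplication by a Laurent polynomial in $q^d$
that does not vanish at $d=1$, the number $D_d$ is a finite sum
$\sum c_r\alpha_r^d$ with $\alpha_r\neq0$. If such a sum vanishes for all
large odd $d$, it vanishes for $d=1$.
\end{proof}

We now take $(f,g)=(\vp^m\phi,\vp^m\gamma)$ with $\phi$ monic of degree
$n\ge1$, and use \eqref{eq:standard}. Put $R=\sum_{r<n}\co\theta^r$, and
normalize $\vol(R)=\vol(\Lambda\otimes R)=1$. We write $M^\vee$ for the dual
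of a lattice with respect to $\langle\ ,\ \rangle$ in $W$, or to $\tau$ in
$L$.

A $\Lambda$-lattice $M\subset W$ is \emph{admissible} if
$M+\theta M\subset M^\vee$. Its \emph{level} $\mu\ge0$ is the valuation of
the Pfaffian of $\langle\ ,\ \rangle$ on $M$. As
$\det(\tau(\theta^{r+s}))=\pm1$, we have $\vol(M^\vee)=q^{2\mu}$. An
\emph{admissible chain} consists of four lattices in $L$ satisfying
\eqref{eq:chain} and $M_r+\theta M_r\subset N_r$. We put $[N_r:M_r]=q^{m_r}$,
so that $m_0-m_1=b-a$, and define $\omega$ with $i=m-m_0$ and $j=m-m_1$. Then
$D_\phi(\gamma):=D(\vp^m\phi,\vp^m\gamma)$ is given by sums over admissible
objects:
\begin{equation}\label{eq:D}
D_\phi(\gamma)=|\gamma|\sum_{e\in M^\vee}\kappa_{m-\mu}^2q^{-(2n-1)\mu}
-\sum_{1\in N_1,\ \gamma\in M_0^\vee}\frac{\omega\,q^{-nm_1}}{\vol(M_1)}.
\end{equation}
We compare it with
\[
D^\sharp_\phi(\gamma)=|\gamma|\sum_{e\in M}\kappa_{m-\mu}^2q^{-(2n-3)\mu}
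-\sum_{1\in M_1,\ \gamma\in N_0^\vee}\frac{\omega\,q^{-(n-1)m_1}}{\vol(M_1)}.
\]

\begin{lem}\label{lem:descent}
If Theorem \ref{thm:identity} holds in degree $n-1$, then
$D^\sharp_\phi(\gamma)=0$ unless $\tau(\gamma)\in\vp\co$.
\end{lem}
\begin{proof}
Put $c=\tau(\gamma)$ and $c'=\tau(\theta\gamma)$. Both sums are empty unless
$c,c'\in\co$. So let $c\in\co^\times$ and $c'\in\co$.

Let $x'$ and $w'$ be the restrictions of $x$ and
$\langle\theta e,\cdot\rangle$ to $W'=e^\perp$. The admissible lattices
containing $e$ are the $e\Lambda\perp M'$ with $x'$ and $w'$ integral on $M'$.
The level is unchanged.

Similarly write $L=K\cdot1\oplus X'$ with $X'=\ker\lambda$, and accordingly
\[
\theta=\begin{pmatrix}c'/c&\lambda'/c\\y'&\theta'\end{pmatrix}.
\]
Each of the four lattices in the second sum contains $1$, and $\lambda$ is
integral on it. So it is the direct sum of $\co$ and its intersection with
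$X'$. Admissibility says that these intersections form an admissible chain
for $\theta'$ with $y'\in N_1'$ and $\lambda'(M_0')\subset\co$. The numbers
$a,b,m_0,m_1$ are unchanged. So is the normalized volume, because
\[
1\wedge\theta\wedge\dots\wedge\theta^{n-1}
=1\wedge y'\wedge\dots\wedge\theta'^{\,n-2}y'.
\]

Let $\rho$ be either $w'x'(t,1)^{-1}w'^\iota$ or
$\lambda'(t-\theta')^{-1}y'$. Inverting the block matrices gives
$\gamma/\phi=c^2/(ct-c'-\rho)$ in both cases. Hence both sets of data realize
$\gamma'/\phi'$, where
\[
\phi'=\gamma/c,\qquad\gamma'=(ct-c')\phi'-c\phi.
\]
Here $\phi'$ is monic of degree $n-1$ and $|\Res(\phi',\gamma')|=|\gamma|$.
Therefore $D_\phi^\sharp(\gamma)=D(\vp^m\phi',\vp^m\gamma')=0$.
\end{proof}

From now on $\phi$ is separable, and $H=\SL_1(\B_L)$. Fix a character $\psi$
of $K$ of conductor $\co$ and put $\psi_L=\psi\circ\tau$. For $s\in L$ let
\[
\Phi(s)=\int_LD_\phi(\gamma)\psi_L(s\gamma)\,d\gamma,\qquad
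\Phi^\sharp(s)=\int_LD^\sharp_\phi(\gamma)\psi_L(s\gamma)\,d\gamma.
\]

\begin{lem}\label{lem:fourier}
These integrals converge absolutely, $\Phi$ is continuous and integrable, and
\[
|s|^{-2}\Phi(-1/s)=(-q)^{\ve n}\,\Phi^\sharp(\vp^{-\ve}s)\qquad(s\in L^\times).
\]
\end{lem}
\begin{proof}
The admissible lattices of level $\mu$ form finitely many $H(K)$-orbits.
Indeed, these orbits inject into the set of $\GL_n(\Lambda)$-orbits on the
compact set of integral pencils with Pfaffian in $\vp^\mu\co^\times\phi$. The
latter orbits are open, because by Proposition \ref{prop:trace} the pencils
with these zeros form a homogeneous space of $\GL_n(\B)$. In the same way,
the admissible chains with $m_0,m_1\le m$ form finitely many
$L^\times$-orbits. So we may argue orbit by orbit.

Let $H_M$ be the stabilizer of $M$, and put
$C=\kappa_{m-\mu}^2q^{-(2n-1)\mu}/\vol(H_M)$. By \eqref{eq:measure}, the orbit
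of $M$ contributes
\begin{equation}\label{eq:herm}
C\int_{M^\vee}\psi_L(s\cN(z))\,dz
\qquad\text{and}\qquad
Cq^{2\mu}\int_M\psi_L(s\cN(z))\,dz
\end{equation}
to $\Phi(s)$ and $\Phi^\sharp(s)$. The self-dual measure on $W$ is
$q^{-\ve n}dz$. So the Fourier transform of $1_{M^\vee}$ is
$q^{2\mu-\ve n}1_{M\Pi^{-1}}$. Apply \eqref{eq:weil} to each field factor of
$L$. A division algebra stays non-split exactly over the factors of odd
degree, so the signs multiply to $(-1)^{\ve n}$. The substitution
$z\mapsto z\Pi^{-1}$, of module $q^{2\ve n}$, now gives the asserted relation
for this orbit. Formula \eqref{eq:weil} also bounds \eqref{eq:herm} by a
multiple of $\prod_r\max(1,|s_r|)^{-2}$, where the $s_r$ are the components
of $s$. This is integrable.

Next take a chain with stabilizer $U\subset L^\times$, measured by $dy/|y|$.
Its orbit contributes to $-\Phi(s)$ the amount
\begin{equation}\label{eq:lin}
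\begin{split}
&\frac{\omega\,q^{-nm_1}}{\vol(U)\vol(M_1)}
\int_{N_1}\int_{M_0^\vee}\psi_L(syy')\,|y|\,dy'\,dy\\
&\qquad=\frac{\omega\,q^{-(n-1)m_1}}{\vol(U)\vol(N_1)\vol(M_0)}
\int_{y\in N_1,\ sy\in M_0}|y|\,dy .
\end{split}
\end{equation}
This is integrable in $s$. Its contribution to $-\Phi^\sharp(s)$ is the last
expression with $(N_1,M_0)$ replaced by $(M_1,N_0)$. Now consider the rotated
chain
\[
(M_0',M_1',N_0',N_1')=(\vp^{-\ve}M_1,\,M_0,\,\vp^{-\ve}N_1,\,N_0).
\]
It has $m_1'=m_0$. From $\binom{n-a}2=\binom n2+\binom a2-(n-1)a$ we get
\[
\omega'q^{-(n-1)m_1'}=(-1)^{\ve n}\,\omega\,q^{-(n-1)m_1}.
\]
Also $\vol(N_0')=q^{\ve n}\vol(N_1)$, and
\[
|s|^{-2}\int_{y\in N_1,\ y/s\in M_0}|y|\,dy
=\int_{y\in M_1',\ \vp^{-\ve}sy\in N_0'}|y|\,dy .
\]
Since rotation permutes the orbits, the relation follows.
\end{proof}

The weights $\omega$ were chosen to make the next lemma true.

\begin{lem}\label{lem:cancel}
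Let $\ve=1$. Suppose that $\phi\in\co[t]$ has a simple root in $\F_q$ modulo
$\vp$, and write accordingly $R=\co\times R'$ and $L=K\times L'$. Then
\[
\int_K\Phi(s_1,s')\,ds_1=0\qquad(s'\in L').
\]
\end{lem}
\begin{proof}
Write $z=(z_1,z')$. The integral of the first expression in \eqref{eq:herm}
over $|s_1|\le q^r$ is bounded by a multiple of
$q^r\vol\{z\in M^\vee\mid|\cN(z_1)|\le q^{-r}\}$. As $\B$ is a division
algebra, this is $O(q^{-r})$. So the Hermitian terms contribute $0$.

Intersecting an admissible chain with $K$, and projecting it to $L'$, gives
two admissible chains. We mark the former by a tilde and the latter by a bar.
The invariants $a,b,m_0,m_1$ are additive. The integral of \eqref{eq:lin}
over $s_1$ is
\[
\frac{\omega\,q^{-(n-1)m_1}}{\vol(U)}\cdot
\frac1{\vol(\bar N_1)\vol(\bar M_0)}
\int_{y\in\bar N_1,\ s'y\in\bar M_0}|y|\,dy .
\]
The second factor depends only on the $L'^\times$-orbit of the projected
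chain. Use $K^\times$ to arrange $\tilde M_0=\co$. By the orbit--stabilizer
formula, it then suffices to prove
\begin{equation}\label{eq:cancel}
\sum\omega\,q^{-(n-1)m_1}=0,
\end{equation}
where the sum is over the admissible chains with a given projection and with
$\tilde M_0=\co$.

We first count those whose intersection with $K$ is also given. Let
$[\bar M,\tilde N]$ be the lattice of linear maps $L'\to K$ that send
$\bar M_r$ into $\tilde N_r$ for $r=0,1$. It equals
$\Hom(\bar M_{\tilde b},\tilde N_{\tilde b})$, so its volume is
\[
\vol(\tilde N_0)^{n-1}\vol(\bar M_0)^{-1}q^{\tilde b(\bar a-n+1)}.
\]
Define $[\bar M,\tilde M]$ and $[\bar N,\tilde N]$ likewise. Lifting a basis
of $\bar M_0$ adapted to $\bar M_1$, we see that each $M_r$ is the sum of
$\tilde M_r$ and the graph over $\bar M_r$ of a single map
$\eta_1\colon L'\to K$. This map is unique modulo $[\bar M,\tilde M]$. The
$N_r$ are given in the same way by a map $\eta_2$ modulo $[\bar N,\tilde N]$.
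With $\theta=(\tilde\theta,\bar\theta)$, admissibility means that
\[
\eta_1-\eta_2\in[\bar M,\tilde N],\qquad
\tilde\theta\eta_1-\eta_2\bar\theta\in[\bar M,\tilde N].
\]
This substitution preserves volumes, since
$\tilde\theta-\bar\theta\in R'^\times$. So the number of chains is
\[
\frac{\vol[\bar M,\tilde N]^2}{\vol[\bar M,\tilde M]\,\vol[\bar N,\tilde N]}
=q^{(n-1)\tilde m_1+\bar m_0+\tilde b(2\bar a-\bar b)-\tilde a\bar a}.
\]
We have $\binom a2=\binom{\bar a}2+\tilde a\bar a$ and
$\binom b2=\binom{\bar b}2+\tilde b\bar b$. Hence the left side of
\eqref{eq:cancel} is a constant multiple of
\[
\sum(-1)^{\tilde a}q^{2\tilde b(\bar a-\bar b)}
\kappa_{m-\bar m_0-\tilde m_0}\,\kappa_{m-\bar m_1-\tilde m_1},
\]
summed over the chains in $K$ with $\tilde M_0=\co$. These are indexed by
$\tilde a,\tilde b\in\{0,1\}$ and $r=\min(\tilde m_0,\tilde m_1)\ge0$. Fix
$r$, and put $i=m-\bar m_0-r$ and $j=m-\bar m_1-r$, so that
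$i-j=\bar a-\bar b$. The four terms add up to
\[
(1-q^{2(i-j)})\kappa_i\kappa_j+q^{2(i-j)}\kappa_{i-1}\kappa_j
-\kappa_i\kappa_{j-1}.
\]
This is $0$, because $\kappa_{i-1}=(1-q^{-2i})\kappa_i$ for all $i\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
By Lemma \ref{lem:large} we may assume $q\ge n$. We use induction on $n$. For
$n=0$ and $f\in\vp^m\co^\times$, both sides equal $\kappa_m^2$.

Let $n\ge1$ and suppose $D\ne0$. Among the pairs with $D(f,g)\ne0$, choose
one for which the largest power $\vp^m$ dividing both $f$ and $g$ is minimal.
We normalize it by Lemma \ref{lem:basic}. Replacing $f$ by $f+v_1g$ if
necessary, we make $\vp^{-m}f$ primitive. As $q+1>n$, its reduction is
non-zero at some point of $\PP^1(\F_q)$. So we can make it monic and, by a
small perturbation, separable. It thus suffices to show that $D_\phi=0$, or
equivalently $\Phi=0$, for this $m$ and every monic separable
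$\phi\in\co[t]$.

Regard $\Phi(s)\,ds$ as a finite complex measure on $\PP^1(L)$, on which
$\SL_2(L)$ acts. By the minimality of $m$, the function $D_\phi$ is supported
in $R=R^\vee$. By Lemma \ref{lem:descent}, $\Phi^\sharp$ is invariant under
translation by $\vp^{-1}\co$. Together with Lemma \ref{lem:fourier}, this
shows that the measure is invariant under
\begin{equation}\label{eq:unip}
\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}\quad(\alpha\in R),\qquad
\begin{pmatrix}1&0\\\beta&1\end{pmatrix}\quad(\beta\in\vp^{\ve-1}\co).
\end{equation}

We claim that invariance under two matrices of these shapes, with
$\alpha,\beta\in K$ and $|\alpha\beta|>1$, forces $\Phi=0$. Their product has
trace $2+\alpha\beta\notin\co$. So it is conjugate under $\GL_2(K)$ to a map
$s\mapsto cs$ with $|c|\ne1$. In the new coordinate, each set
$\{|s|=q^r\}$ has infinitely many disjoint translates. It is therefore null
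for the finite invariant measure $|\Phi|\,ds$. These sets cover almost all of
$L$, which proves the claim. This settles the case $\ve=0$.

Let $\ve=1$, and suppose first that $\phi$ is as in Lemma \ref{lem:cancel}.
The group generated by \eqref{eq:unip} contains $\SL_2(\co)$. By conjugation
it contains the lower unipotent matrices over $R$, and hence the group
$\SL_2(\co)$ acting on the factor $K$ of $L$ alone. Therefore
\[
\Phi(s_1,s')=\max(1,|s_1|)^{-2}\,\Phi(0,s'),
\]
and Lemma \ref{lem:cancel} gives $\Phi=0$. By the normalization above, it
follows that $D(\vp^mf_1,\cdot)=0$ for every $f_1\in P_n$ whose reduction has
a simple zero in $\PP^1(\F_q)$.

Finally let $\phi$ be arbitrary, and let $\gamma\in R\cap L^\times$ with
$\tau(\gamma)\in\co^\times$. The leading coefficient of $\gamma$ is a unit.
So there is $\ell\in P_1$ with
\[
\phi+\ell\gamma\equiv v_1^{n-1}v_2\pmod{v_2^2}.
\]
The reduction of this form has a simple zero at $(1:0)$. Hence
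$D_\phi(\gamma)=D(\vp^m(\phi+\ell\gamma),\vp^m\gamma)=0$. Thus $D_\phi$ is
supported where $\tau(\gamma)\in\vp\co$, and the measure is also invariant
under translation by $\vp^{-1}$. The claim, with $\alpha=\vp^{-1}$ and
$\beta=1$, gives $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E}]
Identify $X^*$ with $KP_{n-1}$ by $\lambda\mapsto g=\lambda(fA^{-1}y)$. The
dual of $M$ becomes a lattice $I\subset P_{n-1}$ of index $\nu(M)$, and the
condition $\lambda(M_0)\subset\co$ reads $g\in I_0$. Now integrate
Theorem \ref{thm:identity} over $g$. Absolute convergence follows from the
finiteness of the number of orbits in Lemma \ref{lem:fourier}, with $s=0$ in
\eqref{eq:herm} and \eqref{eq:lin}. We find that $\int Q(f,g)\,dg$ satisfies
the recursion of Definition \ref{defn:E}.

Let $f$ be primitive, and $R$ the coordinate ring of $\{f=0\}$. Then
$P_{n-1}$ is the module of sections of $\co(n-1)$ on this finite
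$\co$-scheme, so it is free of rank one over $R$. A model has defect $\le0$,
and enlarging $N$ lowers the defect. So in a model of defect $0$ we have
$N=A_1M+A_2M+\co y$. We claim that a lattice $I\subset P_{n-1}$ comes from
such a model exactly when it is an $R$-submodule, and that then
$N=A_1M+A_2M$. This may be checked after an unramified extension and a change
of variables, so we may take $f=\phi$ monic. Then defect $0$ means that $M=N$
is stable under $R=\co[\theta]$, and the claim is clear.

Chains thus correspond to ideals $\vp^\ve I_1\subset I_0\subset I_1$ of $R$,
which gives \eqref{eq:primitive}. If $g$ generates the $R$-module $P_{n-1}$,
only one chain has $g\in I_0$. Theorem \ref{thm:identity} then gives
$Q(f,g)=1$.
\end{proof}

\section{Integral orbits over number fields}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $L$ be the coordinate ring of $Z_x$ and $H=H_x$. Let $\go_L$ be the
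maximal order of $L$, with absolute discriminant $d_L$ and relative
discriminant $\Delta$. At each finite prime we give volume $1$ to the
completions of $\go_L$ and $\Lambda\otimes\go_L$, and use
\eqref{eq:measure}. The covolumes of $L$ and $\B_L$ in their adeles are then
$|d_L|^{1/2}$ and $d_L^2\Nm(\gd)^n$. As the Tamagawa number of $H$ is $1$,
\begin{equation}\label{eq:tamagawa}
\vol(H(k)\backslash H(\A))=|d_L|^{3/2}\Nm(\gd)^n.
\end{equation}

Let $\cL_\gp$ be the set of $\Lambda_\gp$-lattices on which $x$ is integral
with Pfaffian in $\go_\gp^\times f$. Reduced norms are surjective over
$k_\gp$. So by Proposition \ref{prop:trace}, $x$ is isometric over $k_\gp$ to
the pencil of any Hermitian realization with the same zeros. By the last
assertion of Proposition \ref{prop:E}, $x$ is integral with primitive
Pfaffian on some lattice. A suitable sublattice lies in $\cL_\gp$, so
$\cL_\gp\ne\emptyset$.

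To $y=gxg^\iota$ with $g\in\SL_n(\B)$ we attach the lattice
$g^\iota\Lambda^n$. By strong approximation, the $\Gamma$-orbits in the
definition of $\Mass(x)$ correspond to the $H(k)$-orbits in the restricted
product of the $\cL_\gp$, with the same stabilizers. In particular an
integral point exists. Each orbit of the finite adelic group, with stabilizer
$U$, contributes $\vol(H(k)\backslash H(\A))/\vol(U)$ to the mass. Hence
\begin{equation}\label{eq:siegel}
\Mass(x)=\vol(H(k)\backslash H(\A))\prod_\gp\sigma_\gp,\qquad
\sigma_\gp=\sum_{M\in H(k_\gp)\backslash\cL_\gp}\frac1{\vol(H_M)}.
\end{equation}

To compute $\sigma_\gp$, we may assume $f=\vp^m\phi$ with $\phi\in k_\gp[t]$
monic, after applying $\GL_2(\go_\gp)$ and a unit. Then $\cL_\gp$ is the set
of admissible lattices of level $m$. Let $\sigma'_\gp$ be the same sum, formed
with the measures of Section \ref{sec:local}. By \eqref{eq:measure} and
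Proposition \ref{prop:E},
\[
q^{2m}\sigma'_\gp=\int|\gamma|\,\#\{M\in\cL_\gp\mid e\in M^\vee\}\,d\gamma
=q^{(3n-1)m}\int Q(f,g)\,dg=q^{(3n-1)m}E_\gp(f).
\]
In the present normalization, the lattice $\sum_{r<n}\go_\gp\theta^r$ has
volume $c=|\Disc(\phi)/\Delta|_\gp^{1/2}$. So $d\gamma$, $dz$ and $dh$ are
$c$, $c^4$ and $c^3$ times those of Section \ref{sec:local}. Since
$\Disc f=\vp^{(2n-2)m}\Disc\phi$, we obtain
\[
\sigma_\gp=c^{-3}q^{3(n-1)m}E_\gp(f)
=|\Disc(f)/\Delta|_\gp^{-3/2}E_\gp(f).
\]
For almost all $\gp$ this is the Euler factor of $\zeta_L(2)$, and it is the
contribution of $\Lambda_\gp^n$ alone. The theorem follows from
\eqref{eq:tamagawa}, \eqref{eq:siegel} and $|d_L|=|d_k|^n\Nm(\Delta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Q}]
In (1) we have $L^\times/\cN(\B_L^\times)=\{\pm1\}^n$. By
Theorem \ref{thm:rational}~(3) there are $2^{n-1}$ rational orbits with
Pfaffian $f$. Each $H_y(\R)$ is compact of volume $(4\pi^2)^n$, and (1)
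follows.

In (2) there is one rational orbit, and its mass is
$|\Disc f|^{3/2}\zeta_f(2)$. By Harder's Gauss--Bonnet theorem \cite{Ha}, the
Euler characteristic of an arithmetic lattice in $\SL_2(\R)^n$ is
$(-2\pi^2)^{-n}$ times its covolume. The order $R_f$ is Gorenstein of
discriminant $\Disc f$. So by \cite[Theorem 1.2]{Yu}, the function
\[
|\Disc f|^{s/2}\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^n\zeta_f(s)
\]
continues meromorphically and is invariant under $s\mapsto1-s$. At $s=2$ this
says $\zeta_f(-1)=(-2\pi^2)^{-n}|\Disc f|^{3/2}\zeta_f(2)$.
\end{proof}

\begin{rem}
Suppose that $f$ is separable modulo $\gp$, with irreducible factors of
degrees $d_r$. Then \eqref{eq:primitive} gives
$E_\gp(f)=\prod_r(1-q^{-2d_r})^{-1}$ for $\gp\nmid\gd$, and
$E_\gp(f)=\prod_r(1-(-q)^{-d_r})^{-1}$ for $\gp\mid\gd$. For the Hurwitz
order and $f=v_1v_2$, Corollary \ref{cor:Q}~(1) yields $2/24^2$. This is
accounted for by the two pencils $\pm\mathrm{diag}(v_1,v_2)$, each with a
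stabilizer of order $24^2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BP} R. Beuzart-Plessis,
\emph{A new proof of Jacquet--Rallis's fundamental lemma},
arXiv:1901.02653.

\bibitem{Bh} M. Bhargava,
\emph{Higher composition laws I, II}, Ann. of Math. \textbf{159} (2004).

\bibitem{BGW} M. Bhargava, B. H. Gross and X. Wang,
\emph{Arithmetic invariant theory II}, in: Representations of reductive
groups, Progr. Math. \textbf{312}, 2015.

\bibitem{CC} L. Cai and X. Cui,
\emph{Orbital integrals on unitary groups and zeta values},
arXiv:2611.29994.

\bibitem{Dw} B. Dwork,
\emph{On the rationality of the zeta function of an algebraic variety},
Amer. J. Math. \textbf{82} (1960).

\bibitem{Ga} W. T. Gan,
\emph{A Siegel--Weil formula for exceptional groups},
J. Reine Angew. Math. \textbf{528} (2000).

\bibitem{GGS} W. T. Gan, B. H. Gross and G. Savin,
\emph{Fourier coefficients of modular forms on $G_2$},
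Duke Math. J. \textbf{115} (2002).

\bibitem{vdG} G. van der Geer,
\emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem{Gr} M. J. Greenberg,
\emph{Schemata over local rings}, Ann. of Math. \textbf{73} (1961).

\bibitem{Ha} G. Harder,
\emph{A Gauss--Bonnet formula for discrete arithmetically defined groups},
Ann. Sci. \'Ecole Norm. Sup. \textbf{4} (1971).

\bibitem{JL} H. Jacquet and R. P. Langlands,
\emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. \textbf{114},
1970.

\bibitem{KY} A. C. Kable and A. Yukie,
\emph{Prehomogeneous vector spaces and field extensions II},
Invent. Math. \textbf{130} (1997).

\bibitem{KaY} R. Kato and A. Yukie,
\emph{Rational orbits of the space of pairs of exceptional Jordan algebras},
arXiv:1603.00739.

\bibitem{PR} V. Platonov and A. Rapinchuk,
\emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Po} A. Pollack,
\emph{Lifting laws and arithmetic invariant theory}, arXiv:1609.08273.

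\bibitem{T} T. Taniguchi,
\emph{On parameterizations of rational orbits of some forms of
prehomogeneous vector spaces}, arXiv:math/0608657.

\bibitem{Vi} M.-F. Vign\'eras,
\emph{Arithm\'etique des alg\`ebres de quaternions},
Lecture Notes in Math. \textbf{800}, 1980.

\bibitem{Wa} W. C. Waterhouse,
\emph{Pairs of quadratic forms}, Invent. Math. \textbf{37} (1976).

\bibitem{We} A. Weil,
\emph{Sur certains groupes d'op\'erateurs unitaires},
Acta Math. \textbf{111} (1964).

\bibitem{Wo} M. M. Wood,
\emph{Parametrization of ideal classes in rings associated to binary forms},
J. Reine Angew. Math. \textbf{689} (2014).

\bibitem{WY} D. J. Wright and A. Yukie,
\emph{Prehomogeneous vector spaces and field extensions},
Invent. Math. \textbf{110} (1992).

\bibitem{Yu} Z. Yun,
\emph{Orbital integrals and Dedekind zeta functions}, arXiv:1303.2420.

\end{thebibliography}

\end{document}
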